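\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\vare}{\varepsilon}
\newcommand{\bone}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Def}[Lem]{Definition.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

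\begin{document}

\begin{center}
{\bfseries\Large Markov processes with Lipschitz L\'evy kernels as strong\\[2mm]
 solutions of stochastic differential equations with jumps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a Feller process whose drift is Lipschitz, whose L\'evy kernel is
Lipschitz in the quadratic Wasserstein distance, and which is not a strong
solution of any It\^o equation with jumps, however the measurable jump
coefficient is chosen. Such examples exist for the Wasserstein distance of every
order $p>8/5$. For $p=1$, a jump coefficient giving a pathwise unique strong
solution always exists.
\end{abstract}

\section{Introduction}

It\^o \cite{Ito} introduced stochastic differential equations (SDEs) in order to
construct a Markov process with prescribed drift, covariance and L\'evy kernel
$\nu(x,\dd z)$ as a function of a Brownian motion and a Poisson random measure.
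The kernel does not enter his equation directly. One must first write every
$\nu(x,\cdot)$ as the image of one fixed measure $m$ under a map $f(x,\cdot)$.
A measurable $f$ always exists and yields weak solutions, see \c{C}inlar and
Jacod \cite{CinJac}. The difficulty is to choose $f$ so that the solution is
strong.

Good choices are known for kernels with additional structure. For continuous
state branching processes with immigration (CBI processes) one thins a Poisson
random measure, see Dawson and Li \cite{DawLi} and Fu and Li \cite{FuLi} for one
type, Ma \cite{Ma} for two types, and Barczy, Li and Pap \cite{BarLiPap1} for any
finite number of types. For kernels with a suitable polar decomposition one
rearranges mass along rays, see Tsuchiya \cite{Tsu} and Stroock \cite{Str1};
the scope of It\^o's procedure is reviewed in Stroock \cite{Str2}.

For a general kernel, the intrinsic counterpart of It\^o's Lipschitz condition is
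that $x\mapsto\nu(x,\cdot)$ be Lipschitz in the Wasserstein distance $W_2$.
Kolokoltsov \cite{Kol} proved that, with bounded and Lipschitz coefficients, this
condition produces a Feller process. Guillen, Mou and \'Swi\k{e}ch
\cite{GuiMouSwi} proved comparison principles for non-local equations under the
analogous $W_p$ conditions, $p\in[1,2]$. Both works couple L\'evy measures two at
a time and avoid the map $f$, which is a coupling of all of them at once.

The aim of this paper is to decide whether such a condition also makes the
process a strong solution of some SDE. The answer is negative for $W_2$ and
positive for $W_1$. We now describe the contents.

Section \ref{section_kernels} contains the definitions and three standard facts
on SDEs with jumps.

In Section \ref{section_weak} we construct, for each $p>8/5$, a
$W_p$-Lipschitz kernel on $\RR^8$ whose martingale problem is well posed. Each of
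the measures $\nu(x,\cdot)$ has finitely many atoms and no other mass.

In Section \ref{section_no_strong} we prove the main result, Theorem
\ref{main}: for this kernel, \emph{no} choice of $m$ and of a measurable $f$
gives a strong solution from the origin. The obstruction is topological. Some of
the jumps form a two-valued function with branch points, so every $f$ must cut it
somewhere (Lemma \ref{loop}). The other jumps force two solutions to meet the cuts
and prevent them from repairing the resulting discrepancy. In this way an
arbitrarily small initial difference is amplified to a fixed size.

In Section \ref{section_strong} we show that every $W_1$-Lipschitz kernel has a
jump coefficient with modulus of continuity of order $r\log(1/r)$ in $L^1(m)$,
locally uniformly, and that the corresponding SDE has a pathwise unique strong
solution, see Theorem \ref{positive}.

Section \ref{section_special} discusses special cases and the range
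$1<p\leq8/5$, which we leave open. Appendix \ref{section_tags} contains a
combinatorial lemma.

We close by placing the results among earlier ones. The classical examples of
Tanaka and Tsirelson \cite{Tsi} show that a \emph{given} equation may have no
strong solution. It is also known that a family of measures need not admit a
\emph{regular} simultaneous parametrization; the complex square root serves this
purpose in Lavenant \cite{Lav}. Neither fact excludes a good discontinuous
coefficient, and the coefficients used for CBI processes are indeed
discontinuous. Theorem \ref{main} excludes all coefficients. As far as we know, it
is the first result of this kind under Kolokoltsov's hypotheses. The use of
infinitely many stages accumulating at time zero goes back to Tsirelson
\cite{Tsi}. The randomly shifted dyadic grids in Section \ref{section_strong} are
a familiar device for simultaneous couplings, see Charikar \cite{Cha} and Li and
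Anantharam \cite{LiAna}; we use them in the variable $x$ and for infinite
measures.

\section{L\'evy kernels and their SDEs}\label{section_kernels}

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the Euclidean,
$\ell^1$ and maximum norms, $x^\pm$ for the positive and negative parts of
$x\in\RR$, and $|B|$ for the cardinality of a finite set $B$.

A \emph{L\'evy kernel} is a Borel kernel $\nu$ from $\RR^d$ to
$\RR^d\setminus\{0\}$ with $\int(\|z\|\wedge\|z\|^2)\,\nu(x,\dd z)<\infty$ for all
$x$. Given $b:\RR^d\to\RR^d$ and $\sigma:\RR^d\to\RR^{d\times d}$, we consider the
operator
\begin{equation}\label{generator}
\begin{split}
(\cA g)(x)={}&\langle b(x),\nabla g(x)\rangle
 +\tfrac12\operatorname{tr}\bigl(\sigma(x)\sigma(x)^\top\nabla^2g(x)\bigr)\\
 &+\int\bigl(g(x+z)-g(x)-\langle z,\nabla g(x)\rangle\bigr)\,\nu(x,\dd z).
\end{split}
\end{equation}

\begin{Def}
A coupling of two measures $\nu_1,\nu_2$ on $\RR^d\setminus\{0\}$ is a measure
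$\pi$ on $\RR^{2d}\setminus\{0\}$ whose marginals, restricted to
$\RR^d\setminus\{0\}$, are $\nu_1$ and $\nu_2$. Put
\[
W_p(\nu_1,\nu_2):=\inf_\pi\Bigl(\int\|z-z'\|^p\,\pi(\dd z,\dd z')\Bigr)^{1/p}.
\]
A L\'evy kernel is $W_p$-Lipschitz if
$W_p(\nu(x,\cdot),\nu(x',\cdot))\leq C\|x-x'\|$ for some $C$ and all $x,x'$.
\end{Def}

Thus mass may be created or destroyed at the origin, as in \cite{GuiMouSwi}.

\begin{Def}
A representation of a L\'evy kernel $\nu$ consists of a $\sigma$-finite measure
$m$ on a standard Borel space $U$ and a measurable map
$f:\RR^d\times U\to\RR^d$ such that $m(\{u:f(x,u)\in B\})=\nu(x,B)$ for all $x$ and
all Borel sets $B\subset\RR^d\setminus\{0\}$.
\end{Def}

Each representation gives the SDE
\begin{equation}\label{SDE}
X_t=X_0+\int_0^tb(X_s)\,\dd s+\int_0^t\sigma(X_s)\,\dd W_s
 +\int_0^t\int_Uf(X_{s-},u)\,\tN(\dd s,\dd u).
\end{equation}
Here $W$ is a Brownian motion, $N$ is a Poisson random measure with intensity
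$\dd s\,m(\dd u)$, and $\tN$ is its compensation. Initial values are
deterministic. Weak solutions and pathwise uniqueness have their usual meaning. A
solution is \emph{strong} if it is adapted to the augmented filtration of $(W,N)$.
We use the following facts.

\begin{enumerate}
\item[(F1)] For every representation, the laws of the weak solutions of
\eqref{SDE} are the solutions of the martingale problem for \eqref{generator}, see
\cite[Theorem III.2.26]{JacShi}.
\item[(F2)] The martingale problem has a solution for each initial value provided
that $b$, $\sigma$ and $\int(\|z\|\wedge\|z\|^2)\,\nu(\cdot,\dd z)$ are bounded,
and $b$, $\sigma$ and $\int g(z)\,\nu(\cdot,\dd z)$ are continuous for every
Lipschitz $g$ with $|g(z)|\leq\|z\|^2$, see \cite[Theorem IX.2.31]{JacShi}.
\item[(F3)] Weak existence and pathwise uniqueness imply strong existence, see
\cite{Kur} or \cite{BarLiPap2}.
\end{enumerate}

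\section{A Feller process as a weak solution of an SDE}\label{section_weak}

Fix $p\in(8/5,2]$. In Sections \ref{section_weak} and \ref{section_no_strong} and
in the Appendix, $C$ denotes positive constants that depend only on $p$ and may
change from line to line.

We write points of $\RR^8$ as
\[
x=(t,y),\qquad y=(v,s,c)\in\RR^2\times\RR^2\times\RR^3 .
\]
The coordinate $t$ is a clock. It grows at unit speed and never jumps. The jumps
will pass information around the cycle $c\to v\to s\to c$. Superscripts $v,s,c$
denote the components of a vector of $\RR^7$.

The kernel is built from \emph{stages} $k\geq k_0$, where $k_0$ is large,
depending only on $p$. Put $q=q_k:=2^k$. Stage $k$ is the interval $[1/q,2/q]$ of
clock values. Its first half is \emph{phase I} and its second half is \emph{phase
II}. The process runs through the stages in decreasing order of $k$. We usually
omit the index $k$.

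\medskip\noindent\textbf{Parameters.}
Choose an integer $a$ with $(10-16/p)\,a\geq142$; then $a\geq71$. Let
$a':=\lceil(4a+1)/p\rceil$ and
\begin{gather*}
\vare:=2^{-k(k+1)/2},\quad M:=q^{4a},\quad n:=q^{3a},\quad\kappa:=q^{-a'},\quad
\lambda:=4qM,\quad\Lambda:=2qM\lambda,\\
h_1:=q^{-7}\vare,\quad h_2:=\kappa h_1/q,\quad h_3:=\kappa h_2/\lambda^2,\quad
\eta:=nh_2,\quad r:=4q^2\vare,\quad\rho:=\Lambda r .
\end{gather*}
All of these are integer powers of $2$. We have $\vare_{k-1}=q_k\vare_k$, and
$\vare q^C\to0$ as $k\to\infty$ for every $C$. Moreover $\eta\geq\vare$, and since
$4a'\leq16a/p+7$,
\begin{equation}\label{exponents}
\lambda\kappa^p\leq4,\qquad
q^3\Bigl(\frac r{\kappa\eta}\Bigr)^2=16\,q^{23+4a'-6a}\leq q^{-111}M .
\end{equation}
Let $\Gamma:=h_1\ZZ^2\times h_2\ZZ^2\times h_3\ZZ^3$.

\medskip\noindent\textbf{Auxiliary functions.}
Let $\FF$ be the set of reals within distance $(1-1/q)/2$ of an integer. We extend
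a function on $\ZZ$ to $\RR$ by making it constant on each component of $\FF$ and
linear in the gaps. Let $\Phi$ be the extension of
$j\mapsto j\bmod q^3\in\{0,\ldots,q^3-1\}$. Let $\Psi$ be the extension of the
$4n$-periodic function that equals $j$ on $[-n,n]$ and $2n-j$ on $[n,3n]$. Their
Lipschitz constants are at most $q^4$ and $q$. Both act on vectors
coordinatewise.

With $\operatorname{sgn}0:=1$, define $w:\RR^2\to\RR^2$ by
\[
w(j):=\bigl(\operatorname{sgn}(j_2)\,j_1^+,\ |j_2|+j_1^-\bigr).
\]
Then $w(\ZZ^2)\subset\ZZ^2$ and $\|w(j)\|_1=\|j\|_1$. The map $w$ is $1$-Lipschitz
for $\|\cdot\|_1$ on the upper and on the lower half-plane. It is continuous
across the negative $j_1$-axis and changes sign across the positive $j_1$-axis.
Hence the two-valued map $\pm w$ is $1$-Lipschitz, and a continuous branch of it
changes sign along the boundary of any convex polygon with $0$ in its interior.

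Let $\tK$ be uniformly distributed on the Euclidean unit ball of
$\RR^{3\times2}$. Let $K$ be obtained by rounding the entries of $\tK$ towards zero
to multiples of $\lambda^{-2}$. For a unit vector $\xi$, the law of $\tK\xi$ is
rotation invariant with a bounded density. Consequently $K$ is symmetric and, for
$\xi\ne0$,
\begin{equation}\label{K}
\begin{gathered}
\|K\xi\|\leq\|\xi\|,\qquad\|(K-\tK)\xi\|\leq3\lambda^{-2}\|\xi\|,\qquad
\EE\|K\xi\|^2\geq C^{-1}\|\xi\|^2,\\
\sup_{z\in\RR^3}\PP\bigl(\|z+K\xi\|\leq\delta\|\xi\|\bigr)\leq C\delta^3,
\qquad\delta\geq\lambda^{-2}.
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Types.}
Each jump has a \emph{type}, and each type has a rate and a displacement $F(y)$.
\begin{enumerate}
\item[(I)] In phase I the types are the pairs $(A,o)$ with
$A\in\{1,\ldots,q\}^{2\times3}$ and $o\in\{0,1/q,\ldots,1-1/q\}$. They have equal
rates, with sum $q^2$. With $\bone$ denoting a vector of ones,
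\[
F(y)=\bigl(h_1[A\,\Phi(c/\vare+o\bone)+o\bone],\ 0,\ 0\bigr).
\]
\item[(II)] In phase II there is one \emph{mixing} type, with rate $\Lambda/2$ and
$F=0$. There is also one \emph{active} type for each value $K_0$ of $K$, with rate
$\lambda\PP(K=K_0)$ and
\[
F(y)=\bigl(0,\ \pm h_2\,w(\Psi(v/h_1)),\ \kappa K_0\cl(s)\bigr).
\]
The two signs are equally likely. The middle component is called the \emph{kick};
its norm is at most $2\eta$. The map $\cl$ truncates each coordinate to $[-S,S]$,
with $S$ defined next.
\end{enumerate}

Let $T_0\leq q^C$ be the number of types, and put $J:=(T_0+1)^2\Lambda$. Each type
is split into $J$ \emph{marks} of equal rate. Choose $R=\vare q^{a''}$, with an
integer $a''$ depending only on $p$, such that
\[
R\geq q\rho\,(T_0J+1)^4\qquad\text{and}\qquad R\geq100\,nM^2\eta .
\]
Put $S:=\Lambda R$ and $B:=\Gamma\cap[-R,R]^7$. Each mark $\mu$ receives a constant
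vector $G_\mu$, its \emph{tag}. The symbol $\varnothing$ stands for the absence of a
jump, and $G_\varnothing:=0$. The next lemma is proved in the Appendix.

\begin{Lem}\label{tags}
There is an integer $M_0$, depending only on $p$, such that for all large $k$ one
can choose tags $G_\mu\in B$ with the following properties.
\begin{enumerate}
\item[\rm(a)] The tags of phase I have $G_\mu^v=G_\mu^s=0$. The components
$G_\mu^v$ of the tags of phase II are distinct and non-zero.
\item[\rm(b)] If $(\mu_1,\mu_2)\ne(\mu_3,\mu_4)$ are pairs of marks or
$\varnothing$, with $\mu_1\ne\mu_2$ and $\mu_3\ne\mu_4$, then
$\|(G^c_{\mu_1}-G^c_{\mu_2})-(G^c_{\mu_3}-G^c_{\mu_4})\|>2\rho$.
\item[\rm(c)] The sum of $M_0$ independent, uniformly chosen tags of the mixing
type takes each value in $\Gamma\cap[-3R,3R]^7$ with probability at least
$C^{-1}/|B|$.
\end{enumerate}
\end{Lem}

Taking $(\mu_3,\mu_4)=(\mu_2,\mu_1)$ in (b) gives
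\begin{equation}\label{separated}
\|G^c_{\mu_1}-G^c_{\mu_2}\|>\rho,\qquad\mu_1\ne\mu_2 .
\end{equation}

\medskip\noindent\textbf{The coefficients.}
For $t$ in a phase, let $\omega(t)$ be the minimum of $1$ and of $\vare^{-1/2}$
times the distance from $t$ to the endpoints of the phase. At $x=(t,y)$, each mark
$\mu$ of that phase produces, at its rate, the jump
\[
\bigl(0,\ \omega(t)\,(G_\mu+F(y))\bigr).
\]
This defines $\nu(x,\cdot)$; its total mass is at most $\Lambda$. We put
$\nu(x,\cdot):=0$ if $t$ is not in the interior of a phase. Finally,
\[
\sigma:=0,\qquad b(x):=(1,0,\ldots,0)+\int z\,\nu(x,\dd z).
\]
Thus $y$ moves only by jumps.

\begin{Lem}\label{weak}
The drift $b$ is bounded and Lipschitz, and $\nu$ is $W_{p'}$-Lipschitz for every
$p'\geq p$. The martingale problem for \eqref{generator} is well posed, and its
solution is a conservative Feller process.
\end{Lem}

\noindent\textbf{Proof.}
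The jumps of stage $k$ are bounded by some $Z\leq\vare q^C$, so
$\Lambda Z\vare^{-1/2}\leq1$ for $k\geq k_0$. Suppose that the clocks of $x$ and
$x'$ lie in the same phase. Couple equal marks, and pair the kicks in the better of
the two possible ways. Coupled jumps then differ by at most
\[
Z\vare^{-1/2}|t-t'|+C\ell\,\|y-y'\|,
\]
where $\ell=q^{-2}$ in phase I, $\ell=0$ for the mixing type, and $\ell=\kappa$ for
active types. By \eqref{exponents}, the sum over the types of the rate times
$\ell^{p'}$ is at most $4$. If the clocks do not lie in the same phase, couple
every jump with $0$; a jump of stage $k$ then has norm at most
$Z\vare^{-1/2}|t-t'|$. This proves the assertion on $\nu$.

The same bounds give the assertion on $b$, because in phase I the total rate times
$\ell$ equals $1$, and in phase II the displacements have mean zero. They also show
that the hypotheses of (F2) hold, so solutions exist.

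When the clock is bounded away from $0$ the jump rate is bounded, and the law of a
solution is determined by its initial law. Now take two solutions with the same
initial value, whose clock is at most $0$. From the moment their clocks equal
$1/q_k$, run them with the above coupling. The second moment of their difference
grows at most by the factor $\ee^{Ct}$, and its initial value tends to $0$ as
$k\to\infty$. So the two laws agree. The Feller property follows from
Kolokoltsov's theorem \cite[Theorem 1.1]{Kol}, which applies since the jumps lie in
the unit ball, $b$ and $\int\|z\|^2\nu(\cdot,\dd z)$ are bounded, $b$ is Lipschitz
and $\nu$ is $W_2$-Lipschitz.
\proofend

\section{Non-existence of strong solutions}\label{section_no_strong}

Fix an arbitrary representation $(U,m,f)$ of $\nu$. No constant below depends on
it. Let $x=(t,y)$ with $\omega(t)>0$. By Lemma \ref{tags}(a) and
\eqref{separated}, for $m$-almost every $u$ the value $f(x,u)$ determines a mark,
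or $\varnothing$ if $f(x,u)=0$. For an active mark it also determines the kick.

Two solutions with the same positive clock and the same noise form a Markov jump
process $(Y_t,Y'_t)$ on $\RR^7\times\RR^7$, which we call the \emph{pair chain}.
Its jump rates at time $t$ are given by the image of $m$ under
$u\mapsto(f((t,y),u),f((t,y'),u))$. We write $\Delta s$ and $\Delta c$ for the
components of $Y'-Y$. A transition is \emph{matched} if $Y$ and $Y'$ jump with the
same mark, and \emph{unmatched} otherwise.

Until Theorem \ref{main} we work within one stage. We call a transition
\emph{exceptional} in the following three cases:
\begin{enumerate}
\item[(E1)] it occurs at a time with $\omega(t)<1$;
\item[(E2)] it is unmatched and results in $\|\Delta c\|<\rho$;
\item[(E3)] it is matched, active, and results in $\|\Delta c\|<\|\xi\|/\lambda$,
where $\xi:=\kappa(\cl(s')-\cl(s))$ is evaluated before the jump.
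\end{enumerate}

The first lemma says that a difference in $c$ cannot be repaired.

\begin{Lem}\label{persistence}
The probability of an exceptional transition during the stage is at most $C/q$. If
$\|\Delta c\|\geq r$ at a stopping time in the stage, then, with conditional
probability at least $1-C/q$, we have $\|\Delta c\|\geq r/q$ at the end of the
stage.
\end{Lem}

\noindent\textbf{Proof.}
The expected number of transitions (E1) is at most $8\Lambda\sqrt\vare$. From now
on let $\omega(t)=1$. The component $F^c(y)$ depends only on $y$ and on the type.
So, by Lemma \ref{tags}(b), for each ordered pair of types (with $\varnothing$
counted as a type) at most one pair of different marks leads to
$\|\Delta c\|<\rho$. Such a pair has rate at most $\Lambda/J$. Hence (E2) has rate
at most $(T_0+1)^2\Lambda/J=1$. A matched transition of type $K_0$ replaces
$\Delta c$ by $\Delta c+K_0\xi$ and has rate at most $\lambda\PP(K=K_0)$. By
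\eqref{K}, (E3) has rate at most $C\lambda^{-2}$. The stage has length $1/q$, and
the first assertion follows.

Kill the chain at the first exceptional transition, and put
$\phi:=1/\|\Delta c\|$. If $\|\Delta c+K\xi\|\geq\|\xi\|/\lambda$, then
$\|\Delta c+\tK\xi\|\leq(1+3/\lambda)\|\Delta c+K\xi\|$. The function $1/\|z\|$ is
superharmonic on $\RR^3$ and $\tK\xi$ is rotation invariant. Therefore
\[
\EE\Bigl(\frac1{\|\Delta c+K\xi\|}\,;\ \|\Delta c+K\xi\|\geq\|\xi\|/\lambda\Bigr)
\leq(1+3/\lambda)\,\phi .
\]
The transitions in which $Y$ has an active mark have total rate exactly $\lambda$.
Matched transitions of other types do not change $\phi$. The non-exceptional
unmatched transitions have total rate at most $2\Lambda$ and result in
$\phi\leq1/\rho$. So the generator of the killed chain, applied to $\phi$, is at
most
\[
\lambda(1+3/\lambda)\phi-\lambda\phi+2\Lambda/\rho=3\phi+2/r .
\]
Starting from $\phi\leq1/r$, the expectation of $\phi$ at the end of the stage, on
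the event of survival, is thus at most $C/r$. Markov's inequality completes the
proof.
\proofend

\medskip
Next we show that every representation must cut the two-valued kick. Put
\[
\eta_0:=q^{-10}\eta,\qquad\alpha:=q^{-6}/n,\qquad L:=5M^2\eta .
\]
Let $t$ be a time in phase II with $\omega(t)=1$. We say that $u\in U$ \emph{agrees}
at $y$ and $y'$ if it has the same active mark at $(t,y)$ and at $(t,y')$, and its
two kicks differ in norm by less than $\eta_0$. Define
\[
\delta_t(y,y'):=1-\frac{m(\{u:u\text{ agrees at }y\text{ and }y'\})}\lambda,\qquad
\bar\delta_t(z,D):=\frac1{|B|}\sum_{y\in z+B}\delta_t(y,y+D).
\]
The function $\delta_t$ is symmetric. The set of $u$ that are active at $y$ but do
not agree at $y$ and $y'$ has measure $\lambda\delta_t(y,y')$. We call $y$
\emph{flat} if $v/h_1\in\FF^2$. Adding an element of $\Gamma$ preserves flatness.

\begin{Lem}\label{loop}
Let $z\in\RR^7$ be flat and let $D\in\RR^7$. There is a line $\ell\subset\RR^2$ with
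the following property. If $E\in\Gamma$, $\|E\|_\infty\leq L$, and $E^v=h_1\beta$
with $\|\beta\|_\infty\leq3q^4$ and $\beta\notin\ell$, then
$\bar\delta_t(z,D+E)\geq\alpha$.
\end{Lem}

\noindent\textbf{Proof.}
Otherwise there are $E_0,E_1,E_2$ satisfying these bounds, with
$\bar\delta_t(z,D+E_i)<\alpha$, whose points $\beta_0,\beta_1,\beta_2$ are not
collinear. For $i=1,2$ put $P_i:=E_0-E_i$ and $e_i:=\beta_0-\beta_i$. The vectors
$e_1,e_2\in\ZZ^2$ are linearly independent, and $\|e_i\|_\infty\leq6q^4$.

Let $l:=n/q^5$ and $B':=\Gamma\cap[-R/2,R/2]^7$. From a point $y\in z+B'$, form the
closed path that makes $l$ steps $P_1$, then $l$ steps $P_2$, then $l$ steps
$-P_1$, then $l$ steps $-P_2$. Since $4lL\leq R/2$, its vertices
$y=y_0,y_1,\ldots,y_{4l}=y$ lie in $z+B$. Replace each step between $y_*$ and
$y_*+P_i$ by two \emph{edges}, which join both of these points to
\[
y_*+D+E_0=(y_*+P_i)+D+E_i .
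\]
Let $\Sigma(y)$ be the sum of $\delta_t$ over the $8l$ edges. As
$|B|\leq2^7|B'|$, the average of $\Sigma$ over $z+B'$ is at most
$2^{10}l\alpha=2^{10}q^{-11}$.

Let $j(y)\in\ZZ^2$ be the lattice point nearest to $v/h_1$. Call $y$
\emph{surrounding} if
\[
j(y)\equiv-i_1e_1-i_2e_2\pmod{4n}\qquad\text{for some integers }
i_1,i_2\in[l/4,3l/4].
\]
These are at least $l^2/4$ distinct residue classes, and each class has proportion
at least $1/(64n^2)$ in $z+B'$. So the proportion of surrounding points is at least
$2^{-8}q^{-10}$. For large $q$, we reach a contradiction once we show that
$\Sigma(y)\geq1$ for every surrounding $y$.

For such a $y$, the points $j_i:=\Psi(y_i^v/h_1)$ run around the parallelogram
\[
\{(\tau_1-i_1)e_1+(\tau_2-i_2)e_2:\tau_1,\tau_2\in[0,l]\}\subset[-n,n]^2 .
\]
It contains $0$. Since $|\det(e_1,e_2)|\geq1$, its boundary is at distance at least
$l/(36q^4)$ from $0$. Let $w_i$ be the value at $j_i$ of a continuous branch of
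$\pm h_2w$ along the boundary. For large $q$,
\[
\|w_i\|\geq10\eta_0,\qquad\|w_{i+1}-w_i\|\leq12q^4h_2\leq\eta_0,\qquad
w_{4l}=-w_0 .
\]
Suppose that some $u$ agrees along all the edges. Its kick at $y_i$ is $\pm w_i$,
and consecutive kicks differ by less than $2\eta_0$. So the sign does not depend on
$i$. This is impossible, because $y_{4l}=y_0$ and $w_{4l}=-w_0$.

Hence almost every $u$ that is active at $y$ fails to agree along some edge. At the
first such edge, $u$ is active at the initial endpoint. Taking measures gives
$\lambda\leq\lambda\Sigma(y)$.
\proofend

\medskip
The next lemma shows that each stage multiplies the separation by $q$.

\begin{Lem}\label{stage}
Suppose that at the beginning of stage $k$ we have $\|\Delta c\|\geq4\vare_k$ and
$\|s\|,\|s'\|\leq S/2$. Then, with probability at least $1-C/q$, we have
$\|\Delta c\|\geq4\vare_{k-1}$ at the end of the stage.
\end{Lem}

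\noindent\textbf{Proof.}
Since $r/q=4\vare_{k-1}$, Lemma \ref{persistence} reduces the claim to the
following bound: with probability at most $C/q$, there is no exceptional transition
and $\|\Delta c\|<r$ throughout the stage. On this event all transitions are
matched, because $\rho\geq r$. We may assume that $\|\Delta c\|<r$ initially.

\medskip\noindent\emph{Step 1. A chain with only matched transitions.}
Fix a time with $\omega(t)=1$, a state and a mark. The matched transitions with
this mark define a measure on pairs of kicks (the kicks are $0$ for a non-active
mark). Each marginal is dominated by the rate of the mark times the law of the
corresponding kick. The two remainders have the same mass. Add their product,
normalized to this mass, and call the added transitions \emph{flagged}. Delete all
unmatched transitions, and all transitions at times with $\omega(t)<1$.

In the resulting \emph{completed chain}, the marks arrive as Poisson processes with
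the prescribed rates, and each of the two kicks is symmetric given the past and the
mark. Its unflagged transitions have the same rates as the matched transitions of
the pair chain, and its total jump rate is not larger. It therefore suffices to
prove that, in the completed chain, the event
\[
\Omega_0:=\{\text{no transition is flagged, and }\|\Delta c\|<r
\text{ throughout the stage}\}
\]
has probability at most $C/q$.

Condition on the jump times and on which jumps of phase II are active. Outside an
event of probability $C/q$, the following hold:
\begin{itemize}
\item there is a jump in phase I, and there are at most $\Lambda/q$ jumps in all;
\item there are at least $M$ active jumps;
\item each of the first $M$ active jumps is immediately preceded by $M_0$ mixing
jumps.
\end{itemize}
Indeed, the expected numbers of jumps in phase I, of all jumps and of active jumps
are asymptotic to $q/2$, $\Lambda/(4q)$ and $2M$, and the last requirement fails
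for a given active jump with probability at most $M_0/(qM)$. We assume these three
properties. Then $\|s\|,\|s'\|\leq S/2+3R\Lambda/q\leq S$ at all times, so $\cl$
acts as the identity.

\medskip\noindent\emph{Step 2. The last jump of phase I.}
During phase I, $\Delta c$ is constant. Condition also on the state $(y,y')$ just
before the last jump of phase I, and on the parameter $o$ of this jump. Its matrix
$A$ remains uniform and independent of the marks of phase II. Each coordinate of
$c/\vare$, $c'/\vare$, $v/h_1$ and $v'/h_1$ lies in $\FF-o$ for all but at most one
value of $o$. Discarding an event of probability at most $10/q$, we assume that all
ten coordinates lie in $\FF-o$. Then
\[
\varphi:=\Phi(c'/\vare+o\bone)-\Phi(c/\vare+o\bone)\in\ZZ^3,\qquad
\|\varphi\|_\infty<q^3 .
\]
Also $\varphi\ne0$, since some coordinate of $\Delta c/\vare$ has modulus between
$2$ and $4q^2$. After this jump, $Y$ and $Y'$ are flat. They stay flat during phase
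II, so all kicks lie in $h_2\ZZ^2$.

Fix a coordinate in which $\varphi$ does not vanish. Given the other two columns of
$A$, the vector $A\varphi$ is uniform on a $q\times q$ grid. Hence
\begin{equation}\label{line}
\PP(A\varphi\in\ell)\leq1/q\qquad\text{for every line }\ell\subset\RR^2 .
\end{equation}

\medskip\noindent\emph{Step 3. Forced disagreement.}
For $1\leq i\leq M$, let $t_i$ be the time of the $i$-th active jump, and let
$\sigma_i$ be the time of the first of the $M_0$ mixing jumps that immediately
precede it. Let $\cG_i$ be the history strictly before $\sigma_i$, and let
$\cG_{M+1}$ be the history up to and including $t_M$. Let $\zeta_i$ and $c_i$ be the
values of $\Delta s/\eta$ and $\Delta c$ after the $i$-th active jump, and let
$\zeta_0,c_0$ be their values at the start of phase II. Then $(\zeta_i)$ is a
$(\cG_{i+1})$-martingale with increments of norm at most $4$, and
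\begin{equation}\label{copy}
c_i=c_{i-1}+\kappa\eta\,K_i\zeta_{i-1},
\end{equation}
where $K_i$ has the law of $K$ and is independent of $\cG_i$.

We compare the chain with two reference paths. They start phase II at
$y+(h_1o\bone,0,0)$ and $y'+(h_1o\bone,0,0)$. They use the marks of the chain, but
all their kicks are $0$ and $\cl$ is omitted. Let $Z_i,Z_i'$ be their positions just
before $\sigma_i$. These points are flat, and they depend only on the earlier marks
of phase II.

The difference $Y_{\sigma_i-}-Z_i$ has three components. Its $v$-component is
$h_1A\Phi(c/\vare+o\bone)$. Its $s$-component is the sum of the earlier kicks. Its
$c$-component is the last tag of phase I plus the sum of $\kappa K_j$ applied to
partial sums of kicks. The same holds for $Y'$. Since
$\kappa K_j(h_2\ZZ^2)\subset h_3\ZZ^3$, we obtain
\[
Y_{\sigma_i-}-Z_i\in\Gamma\cap[-2R,2R]^7,\qquad
Y'_{\sigma_i-}-Y_{\sigma_i-}=Z_i'-Z_i+E_i,
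\]
where $E_i\in\Gamma$, $\|E_i\|_\infty\leq L$, $E_i^v=h_1A\varphi$ and
$\|A\varphi\|_\infty\leq3q^4$.

Let $\ell_i$ be the line given by Lemma \ref{loop} for $t=t_i$, $z=Z_i$ and
$D=Z_i'-Z_i$. Call $i$ \emph{safe} if $A\varphi\in\ell_i$. This event belongs to
$\cG_i$. The line $\ell_i$ is independent of $A$, so \eqref{line} and Markov's
inequality give
\begin{equation}\label{safe}
\PP(\text{more than }M/8\text{ indices are safe})\leq8/q .
\end{equation}

Mixing jumps do not change $Y'-Y$. By Lemma \ref{tags}(c), given $\cG_i$, the
position $Y_{t_i-}$ takes each value in $Z_i+B$ with probability at least
$C^{-1}/|B|$. Let $\chi_i$ be the indicator that the $i$-th active jump is flagged.
Given the state before $t_i$, the probability that $\chi_i=1$ or that the kicks
differ by at least $\eta_0$ equals $\delta_{t_i}(Y_{t_i-},Y'_{t_i-})$. By Lemma
\ref{loop}, whenever $i$ is not safe,
\begin{equation}\label{forced}
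\PP\bigl(\chi_i=1\text{ or }\|\zeta_i-\zeta_{i-1}\|\geq q^{-10}\bigm|\cG_i\bigr)
\geq C^{-1}\alpha .
\end{equation}

\medskip\noindent\emph{Step 4. An upper bound for}
$I:=\sum_{i=0}^{M-1}\|\zeta_i\|^2$.
Let $\tau$ be the first $i$ such that $\|c_i\|\geq r$, or
$\kappa\eta\|\zeta_i\|\geq qr$, or $i=M$. By \eqref{copy} and \eqref{K}, $(c_i)$ is a
martingale, $\|c_\tau\|\leq2qr$, and
\[
\kappa^2\eta^2\,\EE\sum_{i<\tau}\|\zeta_i\|^2\leq C\EE\|c_\tau\|^2\leq Cq^2r^2 .
\]
If $\Omega_0$ occurs and $\tau<M$, then $\kappa\eta\|\zeta_\tau\|\geq qr$ and
$\|K_{\tau+1}\zeta_\tau\|\leq2\|\zeta_\tau\|/q$. By \eqref{K} this has probability at
most $C/q$. Markov's inequality and \eqref{exponents} now give
\begin{equation}\label{upper}
\PP\bigl(\Omega_0\cap\{I>q^{-111}M\}\bigr)\leq C/q .
\end{equation}

\medskip\noindent\emph{Step 5. A lower bound for $I$.}
Call $i$ \emph{good} if it is not safe and $\|\zeta_{i-1}\|\leq1$. The function
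$g(\zeta):=(1+\|\zeta\|^2)^{1/2}$ is convex, and it is uniformly convex on the ball
of radius $5$. So the conditional mean of $g(\zeta_i)-g(\zeta_{i-1})+\chi_i$ given
$\cG_i$ is non-negative, and by \eqref{forced} it is at least
$C^{-1}q^{-20}\alpha$ if $i$ is good.

Put $H:=q^{a-27}$, so that $q^{-20}\alpha M=qH$. Let $T$ be the first $i\geq0$ such
that $\|\zeta_i\|\geq H$, or $\chi_i=1$, or $i=M/2$ (with $\chi_0:=0$). By optional
stopping,
\[
C^{-1}q^{-20}\alpha\;\EE\bigl|\{1\leq i\leq T:i\text{ is good}\}\bigr|\leq H+6 .
\]
Thus the probability of having at least $M/4$ good indices up to $T$ is at most
$C/q$.

Suppose that $\Omega_0$ occurs, that $I\leq q^{-111}M$, and that at most $M/8$
indices are safe. Then at most $M/8$ indices $i<M$ have $\|\zeta_i\|>1$, so at least
$M/4$ of the indices $1,\ldots,M/2$ are good. Outside an event of probability
$C/q$, we therefore have $T<M/2$, and hence $\|\zeta_T\|\geq H$.

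Note that $H^2/q<M/2$. Doob's inequality gives
\[
\PP\Bigl(\max_{j\leq H^2/q}\|\zeta_{T+j}-\zeta_T\|\geq H/2\Bigr)\leq64/q .
\]
Outside this event as well, $I\geq H^4/(4q)=q^{-109}M/4$, which contradicts
$I\leq q^{-111}M$. Together with \eqref{safe} and \eqref{upper}, this proves
$\PP(\Omega_0)\leq C/q$.
\proofend

\begin{Thm}\label{main}
For every $p>8/5$ there are a bounded Lipschitz drift $b$ and a L\'evy kernel $\nu$
on $\RR^8$ with the following properties, where $\sigma=0$.
\begin{enumerate}
\item[\rm(i)] The kernel $\nu$ is both $W_p$-Lipschitz and $W_2$-Lipschitz. Each
$\nu(x,\cdot)$ is a finitely supported measure on the unit ball, and
$\sup_x\int\|z\|\,\nu(x,\dd z)<\infty$.
\item[\rm(ii)] The martingale problem for \eqref{generator} is well posed and
defines a conservative Feller process.
\item[\rm(iii)] For every representation $(U,m,f)$ of $\nu$, the SDE \eqref{SDE} with
$X_0=0$ has a weak solution, which is unique in law. It has no strong solution, and
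pathwise uniqueness fails.
\end{enumerate}
\end{Thm}

\noindent\textbf{Proof.}
Take the coefficients of Section \ref{section_weak}, with $p\wedge2$ in place of
$p$. Lemma \ref{weak} and (F1) give (i), (ii) and the first sentence of (iii). By
(F3), it remains to exclude a strong solution.

Suppose that $X$ is one. For $k\geq k_0$, replace the driving noise on $[0,1/q_k]$
by an independent copy and keep its increments after $1/q_k$. Let $X^k$ be the same
functional of the new noise. Then $X^k$ has the law of $X$, and the two processes
are independent on $[0,1/q_k]$. After time $1/q_k$ they form the pair chain.

Put $t_*:=2/q_{k_0}$. The $\sigma$-fields generated by the increments of the noise
after $1/q_k$ increase, up to null sets, to the $\sigma$-field of the whole noise.
So every bounded function of $X_{t_*}$ is a limit in $L^2$ of functions of these
increments. Consequently,
\begin{equation}\label{convergence}
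X^k_{t_*}\to X_{t_*}\quad\text{in probability as }k\to\infty .
\end{equation}

We verify the hypotheses of Lemma \ref{stage}. Each jump of stage $i$ moves $s$ by
at most $3R_i$, and $S_{i+1}\leq S_i/2$ for large $i$. Hence, at the beginning of
stage $j$,
\[
\EE\|s\|\leq\sum_{i>j}3R_i\Lambda_i/q_i\leq3S_j/q_j .
\]
So $\|s\|\leq S_j/2$ holds at that time for both processes, with probability at
least $1-C/q_j$.

The marks of $X$ arrive at deterministic rates. With probability at least
$1-C/q_k$, the last jump of $X$ before $1/q_k$ is a mixing jump of stage $k+1$ at a
time with $\omega(t)=1$. Given this time and the preceding state, the tag is uniform
among $J_{k+1}$ values. By \eqref{separated}, their $c$-components are more than
$\rho_{k+1}>8\vare_k$ apart. So the $c$-component of $X_{1/q_k}$ lies in any given
ball of radius $4\vare_k$ with probability at most $C/q_k$. By independence,
$\|\Delta c\|\geq4\vare_k$ at time $1/q_k$ with probability at least $1-C/q_k$.

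Now apply Lemma \ref{stage} to the stages $k,k-1,\ldots,k_0$ in turn. If $k_0$ is
large enough, then for every $k\geq k_0$,
\[
\PP\bigl(\|X^k_{t_*}-X_{t_*}\|\geq4\vare_{k_0-1}\bigr)
\geq1-C\sum_{j\geq k_0}q_j^{-1}\geq\frac12 .
\]
This contradicts \eqref{convergence}.
\proofend

\begin{Rem}
Time is a coordinate of the state, so Theorem \ref{main} also excludes
time-dependent jump coefficients. The proof resamples $W$ together with $N$, so an
auxiliary Brownian motion does not help either. By the proof of Lemma \ref{weak},
any two copies of the process do admit a Markovian coupling with
$\EE\|X_t-X'_t\|^2\leq\ee^{Ct}\|X_0-X_0'\|^2$. What fails is the realization of such
couplings by one coefficient.
\proofend
\end{Rem}

\section{Strong solutions for $W_1$-Lipschitz kernels}\label{section_strong}

In this section the dimension $d$ is arbitrary, and constants may depend on $d$ and
on the coefficients. Put $\varrho(r):=r\log(\ee+1/r)$ and $\varrho(0):=0$. This
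function is increasing and concave, and $\int_{0+}\dd r/\varrho(r)=\infty$.

\begin{Lem}\label{lift}
Every $W_1$-Lipschitz L\'evy kernel has a representation $(U,m,f)$ such that, for all
$x,x'\in\RR^d$,
\begin{gather}
\int_U\|f(x,u)-f(x',u)\|\,m(\dd u)\leq C(1+\|x\|+\|x'\|)\,\varrho(\|x-x'\|),
\label{modulus}\\
\int_U\|f(x,u)-f(0,u)\|\,m(\dd u)\leq C(1+\|x\|).\label{growth}
\end{gather}
\end{Lem}

\noindent\textbf{Proof.}
For $\theta\in[0,1)^d$ and $j\geq0$, partition $\RR^d$ into the cubes
$\theta+2^{-j}(i+[0,1)^d)$, $i\in\ZZ^d$. These partitions are nested. Let $\xi_j(x)$
be the unique point of $2^{-j}\ZZ^d$ in the cube that contains $x$.

We form a tree. Its vertices are a root, placed at $0$, and the pairs $(j,\xi)$ with
$\xi\in2^{-j}\ZZ^d$, placed at $\xi$. The parent of $(j,\xi)$ is
$(j-1,\xi_{j-1}(\xi))$ if $j\geq1$, and it is the root if $j=0$. Only the edges
depend on $\theta$.

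For each ordered pair $(\xi',\xi)$ of dyadic points, fix a coupling
$\pi_{\xi',\xi}$ of $\nu(\xi',\cdot)$ and $\nu(\xi,\cdot)$ with
$\int\|z-z'\|\,\dd\pi_{\xi',\xi}\leq C\|\xi-\xi'\|$. Write its restriction to
$\{z\ne0\}$ as $\nu(\xi',\dd z)\,Q_{\xi',\xi}(z,\dd z')$, and put
$Q_{\xi',\xi}(0,\cdot):=\delta_0$. For a vertex $\mathsf v$ placed at $\xi$, with
parent placed at $\xi'$, let
$\beta_{\mathsf v}:=\pi_{\xi',\xi}(\{0\}\times\cdot)$. For the root, let
$\beta_{\mathsf v}:=\nu(0,\cdot)$.

Let $P_{\mathsf v,z}$ be the law of the following labelling of the tree by points of
$\RR^d$. The vertex $\mathsf v$ has label $z$. Its descendants are labelled
recursively by the kernels $Q$. All other vertices have label $0$. Define
\[
m_\theta:=\sum_{\mathsf v}\int\beta_{\mathsf v}(\dd z)\,P_{\mathsf v,z},\qquad
m:=\dd\theta\,m_\theta
\]
on the space $U$ of pairs consisting of $\theta$ and a non-zero labelling. By
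induction on the level, under $m_\theta$ the labels of a parent and its child,
restricted to the set where they are not both zero, are distributed according to the
chosen coupling. In particular, the non-zero labels of a vertex placed at $\xi$ are
distributed according to $\nu(\xi,\cdot)$, and $m$ is $\sigma$-finite.

Let $f_j(x,u)$ be the label of $(j,\xi_j(x))$. Then
$\int\|f_{j+1}(x,\cdot)-f_j(x,\cdot)\|\,\dd m_\theta\leq C2^{-j}$. Define
$f(x,u):=\lim_jf_j(x,u)$, and $f(x,u):=0$ where the limit does not exist. This map
is measurable, and
\begin{equation}\label{level}
\int\|f(x,\cdot)-f_j(x,\cdot)\|\,\dd m_\theta\leq C2^{-j}.
\end{equation}
Let $g$ be bounded and Lipschitz and vanish near $0$. By \eqref{level} and the
$W_1$-Lipschitz property,
\[
\int g(f(x,u))\,m_\theta(\dd u)=\lim_j\int g(z)\,\nu(\xi_j(x),\dd z)
=\int g(z)\,\nu(x,\dd z).
\]
So $(U,m,f)$ is a representation. Comparison with the label of the root gives
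\eqref{growth}, and it does so for each $m_\theta$.

Let $j$ be the first level at which $x$ and $x'$ lie in different cubes. Then
$\int\|f(x,\cdot)-f(x',\cdot)\|\,\dd m_\theta$ is at most $C2^{-j}$ if $j\geq1$, by
\eqref{level}, and at most $C(1+\|x\|+\|x'\|)$ if $j=0$. The set of $\theta$ for which
$x$ and $x'$ lie in different cubes of level $j$ has measure at most
$1\wedge2^j\|x-x'\|_1$. Summing over $j$ gives \eqref{modulus}.
\proofend

\begin{Thm}\label{positive}
Let $b$ and $\sigma$ be Lipschitz, and let $\nu$ be a $W_1$-Lipschitz L\'evy kernel on
$\RR^d$. Then $\nu$ has a representation for which the SDE \eqref{SDE} has a pathwise
unique strong solution for every initial value.
\end{Thm}

\noindent\textbf{Proof.}
Use the representation of Lemma \ref{lift}. Let $X,X'$ be solutions with the same
noise and initial value, and put $D:=X-X'$. Let $\tau$ be the first time at which
one of them leaves the ball of radius $R$. The function
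$\phi_\delta(z):=(\delta^2+\|z\|^2)^{1/2}$ is $1$-Lipschitz, and its Hessian has norm
at most $1/\phi_\delta(z)$. It\^o's formula and \eqref{modulus} give
\[
\EE\phi_\delta(D_{t\wedge\tau})
\leq\delta+C_R\,\EE\int_0^{t\wedge\tau}\varrho(\|D_s\|)\,\dd s .
\]
Let $\delta\to0$ and apply Jensen's inequality. We obtain
$\EE\|D_{t\wedge\tau}\|\leq C_R\int_0^t\varrho(\EE\|D_{s\wedge\tau}\|)\,\dd s$. By
Osgood's lemma, $D_{t\wedge\tau}=0$ almost surely. Letting $R\to\infty$ proves
pathwise uniqueness.

Compose $b$, $\sigma$ and $f$ with the projection onto the ball of radius $R$. The
preceding argument applies to the new coefficients, and so does (F2), by the
$W_1$-Lipschitz property. By (F1) and (F3), the truncated equation has a pathwise
unique strong solution $X^R$. For different $R$, these solutions agree until they
leave the smaller ball.

It remains to exclude explosion. The process
$\Xi_t:=\int_0^t\int_Uf(0,u)\,\tN(\dd s,\dd u)$ is a L\'evy process. Stop when its norm
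first exceeds a constant $R'$. It\^o's formula, \eqref{growth} and Gronwall's
inequality bound the expectation of $\phi_1(X^R-\Xi)$ at any stopping time up to this
one and up to $t$, uniformly in $R$. So the probability that $X^R$ leaves the ball of
radius $R$ before both of these times tends to $0$ as $R\to\infty$. Finally, let
$R'\to\infty$.
\proofend

\section{Special cases}\label{section_special}

For $d=1$ there is no obstruction. It is classical that the quantile functions of the
two tails of $\nu(x,\cdot)$ realize all the optimal couplings at once. A
$W_2$-Lipschitz kernel on the line therefore has a representation that is Lipschitz
in $L^2(m)$, and It\^o's theorem applies. In higher dimensions, Theorem \ref{main}
shows that the $W_2$-Lipschitz kernels of \cite{Kol} and \cite{GuiMouSwi} cannot in
general be reduced to It\^o's setting, even if one gives up all regularity of $f$.

The kernel of a multi-type CBI process has the form $\nu_0+\sum_ix_i^+\mu_i$. If
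$\int\|z\|\,\mu_i(\dd z)<\infty$ for all $i$, it is $W_1$-Lipschitz. So is its sum
with any other $W_1$-Lipschitz kernel. Thus Theorem \ref{positive} covers branching
mechanisms of finite variation without Gaussian part, together with interactions that
change both the rates and the sizes of the jumps in a $W_1$-Lipschitz way. No
monotonicity is needed. For general branching mechanisms, the proof in
\cite{BarLiPap1} relies on a comparison of solutions in the coordinatewise order. In
view of Theorem \ref{main}, a general theory of strong solutions beyond the $W_1$
case needs more than the $W_2$-Lipschitz property, such as an order structure.

We do not know whether every $W_p$-Lipschitz kernel has a representation with strong
solutions when $1<p\leq8/5$. The exponent $8/5$ enters only through
\eqref{exponents}, where the Lipschitz constant allowed by $W_p$ is balanced against
the lower bound of Step 5. We also do not know the smallest dimension in which
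Theorem \ref{main} holds.

\appendix

\vspace*{5mm}
\noindent{\bf\Large Appendix}

\section{Choice of the tags}\label{section_tags}

\noindent\textbf{Proof of Lemma \ref{tags}.}
Choose the tags independently and uniformly in $B$, and then set the $v$- and
$s$-components of the tags of phase I to zero. We show that each of (a), (b), (c)
holds with probability tending to $1$ as $k\to\infty$.

Property (a) fails with probability at most $(T_0J+1)^2h_1/R$, which tends to $0$.

In (b), the formal sum $\mu_1-\mu_2-\mu_3+\mu_4$ is non-zero and its coefficients add
up to zero. So some mark other than $\varnothing$ has a non-zero coefficient.
Conditioning on the other tags shows that the required inequality fails with
probability at most $C\rho/R$. There are at most $(T_0J+1)^4$ quadruples, so (b) fails
with probability at most $C/q$.

For (c), identify $\Gamma$ with $\ZZ^7$. Then $B$ is a box with $|B|\leq q^C$. Let
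$\gamma$ be the empirical law of the $J$ mixing tags, and let $\gamma_0$ be the
uniform law on $B$. Their Fourier transforms $\hat\gamma,\hat\gamma_0$ on the torus
are Lipschitz with constant $q^C$. At a fixed point, Hoeffding's inequality gives
$|\hat\gamma-\hat\gamma_0|\leq1/(2q)$ except with probability
$4\exp(-J/(16q^2))$. Since $J\geq q^{10}$, a union bound over a net of $q^C$ points
shows that $\sup|\hat\gamma-\hat\gamma_0|\leq1/q$ with probability tending to $1$.

Choose $M_0\geq4$, independent of $k$, with $q^{M_0-1}\geq|B|$. By Parseval's
identity, $|\hat\gamma_0|^2$ has integral $1/|B|$ for the Haar probability measure.
Fourier inversion gives
\[
\sup\bigl|\gamma^{*M_0}-\gamma_0^{*M_0}\bigr|
\leq\frac{M_0}q\int\bigl(|\hat\gamma_0|+q^{-1}\bigr)^{M_0-1}
\leq\frac{M_02^{M_0}}q\Bigl(\frac1{|B|}+q^{1-M_0}\Bigr)\leq\frac C{q|B|}.
\]
On the other hand, $\gamma_0^{*M_0}$ is a product of convolution powers of discrete
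uniform laws. After rescaling, each factor converges uniformly to the density of a sum
of $M_0$ independent uniform variables on $[-1,1]$, which is positive on $[-3,3]$.
Hence $\gamma_0^{*M_0}\geq C^{-1}/|B|$ on $\Gamma\cap[-3R,3R]^7$, and (c) follows for
large $k$.
\proofend

\end{document}
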